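# Plane curve topology from regular fibres: a short proof of the $\tilde O(d^6+d^5\tau)$ bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diatta, Diatta, Rouillier, Roy and Sagraloff proved that the topology of a real plane curve of degree $d$ and bitsize $\tau$, together with its cylindrical decomposition in the given coordinates, can be computed deterministically in $\tilde O(d^6+d^5\tau)$ bit operations. We give a short proof. One test decides whether two branches meet over a special value: evaluate the logarithmic derivative of their difference at a nearby rational point. The same test finds asymptotes, isolated points and vertical lines.

## 1. The theorem

Let $P\in\mathbb Z[X,Y]$ be square-free, of total degree $d\ge1$, with coefficients of bitsize at most $\tau$, where $\tau\ge1$. Write $P=p(X)\,Q(X,Y)$, where $p$ is the gcd of the coefficients of $P$ as a polynomial in $Y$. The real roots of $p$ give the vertical lines of the curve, and $Q(x,Y)$ is a nonzero polynomial for every $x\in\mathbb C$.

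Let $n=\deg_YQ$. If $n=0$, the problem is univariate root isolation (F2 below), so we assume $n\ge1$. Let $a(X)$ be the leading coefficient of $Q$ in $Y$, and put $D=\operatorname{Res}_Y(Q,Q_Y)$. This is a nonzero multiple of $a$.

The *special values* are the real roots $\alpha_1<\dots<\alpha_s$ of $pD$. They cut $\mathbb R$ into open intervals $I_0,\dots,I_s$. Over each interval the curve is a disjoint union of graphs of continuous functions. We call them *arcs* and number them from bottom to top. The *cylindrical algebraic decomposition (CAD) information* consists of:

1. an isolating interval for each $\alpha_k$, and which of $p$ and $D$ vanish at $\alpha_k$;
2. the number of arcs over each $I_k$, and the number of distinct real roots of each $Q(\alpha_k,Y)$;
3. the limit of each arc at each finite endpoint $\alpha_k$ of its interval, given as $-\infty$, as $+\infty$, or by its rank among the real roots of $Q(\alpha_k,Y)$.

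**Theorem** ([2, Theorem 1]). *A deterministic algorithm computes, in $\tilde O(d^6+d^5\tau)$ bit operations, the CAD information of the curve $\{P=0\}\subset\mathbb R^2$ and a simple straight-line planar graph that is isotopic to the curve and displays its decomposition. Within the same bound, it isolates the real roots of $Q(x,Y)$ for every special value $x$ and for a rational $x$ in each $I_k$.*

Here $\tilde O$ hides polylogarithmic factors.

### Previous work

Kerber and Sagraloff [6] obtained the bound $\tilde O(d^9\tau+d^8\tau^2)$ by amortizing the cost over the special fibres. Mehlhorn, Sagraloff and Wang [8] reached $\tilde O(d^6+d^5\tau)$ with a randomized algorithm, and Kobel and Sagraloff [7] with a deterministic one. Both shear the curve, so they do not give its CAD in the original coordinates. The recent work [11] builds on [8] and also assumes generic coordinates.

Without a shear, Diatta, Rouillier and Roy [3] obtained $\tilde O(d^7+d^6\tau)$. The theorem above is due to Diatta, Diatta, Rouillier, Roy and Sagraloff [2], and we know of no other proof. Their proof has four main parts:

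- amortized root bounds for polynomials with algebraic coefficients;
- a subresultant decomposition that counts the distinct roots in every special fibre;
- a second projection, to the $Y$-axis, which provides a box around each singular point;
- a case analysis on the boundaries of these boxes, including corners whose signs are too expensive to compute.

Asymptotes are then treated separately.

### What is new

The bound is the same, but the proof is new and needs none of these four parts. Suppose two complex branches satisfy $y_i(x)-y_j(x)\sim u_0|x-\alpha|^\nu$ as $x\to\alpha$. Then

$$(x-\alpha)\,\frac{y_i'(x)-y_j'(x)}{y_i(x)-y_j(x)}\longrightarrow\nu .$$

Lemma 3 shows that the left side already reveals the sign of $\nu$ when $x$ is closer to $\alpha$ than the other relevant complex roots are, by a factor $2^{\tilde O(d^2)}$. The coefficient size $\tau$ enters this exponent only logarithmically. So the whole topology can be read off from regular rational fibres, and their total cost follows from one univariate inequality.

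We use no result of [2]. We do not reprove its second theorem, on general triangular systems, which this proof does not need.

Estimating Puiseux exponents from nearby regular points is the idea of the "endgames" of homotopy continuation [5, 9]. Seidel and Wolpert [12] avoided algebraic fibres by a different method, using several projections. The estimate in Lemma 3 is the classical Borel–Carathéodory argument. Lemma 2 is a bound of Davenport–Mahler type, of which versions appear in [2, 7, 8]. The graph in Section 6 is essentially that of [2].

## 2. Tools and notation

We write $\log$ for $\log_2$, $\log^+z=\log\max(1,z)$, and $\|f\|$ for the sum of the moduli of the coefficients of $f$. Implied constants are absolute and effective. The algorithm uses a few of them as fixed parameters.

We use Landau's inequality $|\operatorname{lc}f|\prod\max(1,|z_i|)\le\|f\|$, where the $z_i$ are the roots of $f$ with multiplicity. We also use

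$$\log^+|v-w|\le1+\log^+|v|+\log^+|w|. \tag{1}$$

Besides fast integer arithmetic, the topology computation calls three standard deterministic algorithms.

**F1** ([1, Chapters 8 and 10], [4, Chapter 6]). For polynomials of total degree at most $d$ and bitsize $T$, a gcd or exact quotient in $\mathbb Z[X]$ costs $\tilde O(d^3T)$, and a resultant in $\mathbb Z[X][Y]$ costs $\tilde O(d^5T)$. Better bounds are known but are not needed.

**F2** ([8, Theorem 5]). For a nonzero integer polynomial of degree $N$ and bitsize $\Lambda$, isolating discs of radius less than $2^{-\kappa}$ for all distinct complex roots can be computed in $\tilde O(N^3+N^2\Lambda+N\kappa)$ bit operations.

**F3** (Pan [10]; see [8, Theorem 2 and Corollary 1]). Let $f\in\mathbb C[Y]$ be monic of degree $n$, with roots of modulus at most $2^\Gamma$, where $\Gamma\ge1$. Let $b\ge n\log n$. From the coefficients of $f$ to $\tilde O(b+n\Gamma)$ bits, one can compute $\hat y_1,\dots,\hat y_n$ with

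$$\Big\|f-\prod_i(Y-\hat y_i)\Big\|\le2^{-b}\|f\|$$

in $\tilde O(n(b+n\Gamma))$ bit operations.

Section 7 uses one more univariate algorithm, only for the last sentence of the theorem.

### The polynomial $R$

Put
$$H=d^2+d\tau,\qquad W=d^2H.$$
Our target cost is $\tilde O(d^2W)$.

Choose $c\in\{0,\dots,n\}$ such that $E(X)=Q(X,c)$ is not the zero polynomial, and set

$$R=X\cdot p\cdot a^d\cdot D\cdot E .$$

The factor $X$ only ensures that $R$ has a real root. By Mignotte's factor bound [4, Chapter 6], $\log\|p\|$ and $\log\|Q\|$ are $O(d+\tau)$. The Sylvester determinant gives $\|D\|\le\|Q\|^{n-1}\|Q_Y\|^n$. Hence $R$ and its five factors have degree $O(d^2)$ and norm $2^{O(H)}$. By F1, all these polynomials can be computed within the target cost.

Let $N=\deg R$, and let $Z$ be the set of distinct complex roots of $R$. For $\alpha\in Z$, let $\mu_\alpha$ be its multiplicity and put

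$$\rho_\alpha=\min\big(\{1\}\cup\{|\alpha-\gamma|:\gamma\in Z,\ \gamma\ne\alpha\}\big).$$

For $x\in\mathbb C\setminus Z$, put

$$\ell(x)=H+d^2\log^+|x|+\log^+\frac1{|R(x)|}.$$

This will be, up to logarithmic factors, the precision needed in the fibre over $x$.

## 3. Two size estimates

**Lemma 1 (one fibre).** *Let $x\in\mathbb C\setminus Z$, and let $y_1,\dots,y_n$ be the roots of $Q(x,Y)$. Then $|p(x)|$, $|a(x)|^d$ and $|D(x)|$ lie between $2^{-O(\ell(x))}$ and $2^{O(\ell(x))}$. Moreover, each of*

$$d\sum_i\log^+|y_i|,\qquad \sum_{i\ne j}\big|\log|y_i-y_j|\big|,\qquad \sum_i\big|\log|y_i-c|\big|$$

*is $O(\ell(x))$.*

*Proof.* Write $\ell=\ell(x)$. Each of the five factors of $R$ has modulus at most $2^{O(\ell)}$ at $x$, and their product has modulus at least $2^{-\ell}$. So each has modulus at least $2^{-O(\ell)}$.

Landau's inequality for $Q(x,Y)$ gives

$$d\sum_i\log^+|y_i|\le d\log\|Q\|+d^2\log^+|x|-d\log|a(x)|=O(\ell).$$

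By (1), the sums $\sum_{i\ne j}\log^+|y_i-y_j|$ and $\sum_i\log^+|y_i-c|$ are therefore $O(\ell)$. The same sums with $\log$ in place of $\log^+$ have absolute value $O(\ell)$, because

$$D(x)=\pm a(x)^{2n-1}\prod_{i\ne j}(y_i-y_j),\qquad E(x)=a(x)\prod_i(c-y_i).$$

Now use $|\log z|=2\log^+z-\log z$. ∎

**Lemma 2 (all fibres).** *We have $\sum_{\alpha\in Z}\mu_\alpha\log^+|\alpha|=O(H)$ and*

$$\Sigma:=\sum_{\substack{\alpha,\gamma\in Z\\ \alpha\ne\gamma}}\mu_\alpha\log^+\frac1{|\alpha-\gamma|}=O(W).$$

*Let $k\ge1$. For each $\alpha$ in some subset of $Z$, let $x_\alpha\in\mathbb C$ satisfy $2^{-k}\rho_\alpha\le|x_\alpha-\alpha|\le\rho_\alpha/2$. Then*

$$\sum_\alpha\ell(x_\alpha)=O(W+d^2k).$$

*Proof.* The first bound is Landau's inequality for $R$.

Let $S\in\mathbb Z[X]$ be the primitive square-free part of $R$. The leading coefficients of $R$ and $S$ have modulus at most $\|R\|$. Since $S'$ has no zero in $Z$, the integer $\operatorname{Res}(R,S')$ is nonzero. Thus

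$$1\le|\operatorname{lc}R|^{\deg S'}\prod_\alpha|S'(\alpha)|^{\mu_\alpha}\le\|R\|^{2N}\prod_{\alpha\ne\gamma}|\alpha-\gamma|^{\mu_\alpha}.$$

Taking logarithms, and then using (1) and the first bound, we get

$$\Sigma\le2N\log\|R\|+\sum_{\alpha\ne\gamma}\mu_\alpha\log^+|\alpha-\gamma|=O(NH+N^2)=O(W).$$

For $\gamma\in Z\setminus\{\alpha\}$ we have $|x_\alpha-\gamma|\ge|\alpha-\gamma|/2$. Factoring $R$ and using $|\operatorname{lc}R|\ge1$ gives

$$\log^+\frac1{|R(x_\alpha)|}\le k\mu_\alpha+\mu_\alpha\log\frac1{\rho_\alpha}+N+\sum_{\gamma\ne\alpha}\mu_\gamma\log^+\frac1{|\alpha-\gamma|}.$$

The sum over $\alpha$ is at most $kN+N^2+2\Sigma$. The other two terms of $\ell(x_\alpha)$ sum to at most $NH+d^2\sum_\alpha(1+\log^+|\alpha|)=O(W)$. ∎

## 4. Reading a special fibre from a regular one

Fix a real root $\alpha$ of $R$ and a side $\epsilon\in\{-1,+1\}$. Write $\rho=\rho_\alpha$. On the real interval $0<\epsilon(x-\alpha)<\rho$, the complex roots of $Q(x,Y)$ are simple. They form analytic functions $y_1(x),\dots,y_n(x)$, the *branches*, with

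$$y_i'(x)=-\frac{Q_X(x,y_i(x))}{Q_Y(x,y_i(x))}. \tag{2}$$

Conjugation permutes the branches, and we write $\overline{y_i}=y_{i^*}$. The real branches are those with $i^*=i$.

The *test functions* are

$$y_i-y_j\ \ (i\ne j),\qquad y_i-c,\qquad p,\qquad a,\qquad D.$$

By the choice of $R$, neither they nor their analytic continuations vanish in the punctured disc $0<|x-\alpha|<\rho$.

On the circle $|x-\alpha|=\rho/2$, Lemma 2 with $k=1$ gives $\ell(x)=O(W)$. By Lemma 1, every continuation of every test function $u$ satisfies

$$\big|\ln|u(x)|\big|\le B\qquad\text{for }|x-\alpha|=\rho/2, \tag{3}$$

where $B=C_0W$ for an absolute integer constant $C_0\ge1$. Put

$$K=1+n^2\lceil\log(32n^2B)\rceil=O(d^2\log W).$$

**Lemma 3 (the test).** *For each test function $u$ there are $u_0\in\mathbb C\setminus\{0\}$ and a rational number $\operatorname{ord}u$, with denominator at most $n^2$, such that $u(x)\sim u_0|x-\alpha|^{\operatorname{ord}u}$ as $x\to\alpha$ from the chosen side. If $0<\epsilon(\xi-\alpha)\le2^{-K}\rho$, then*

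$$\left|(\xi-\alpha)\frac{u'(\xi)}{u(\xi)}-\operatorname{ord}u\right|\le\frac1{4n^2}, \tag{4}$$

$$u(\xi)=u_0\,|\xi-\alpha|^{\operatorname{ord}u}\exp(w)\quad\text{for some }w\in\mathbb C\text{ with }|w|\le\tfrac18. \tag{5}$$

*Proof.* A loop around $\alpha$ permutes the branches in cycles of length at most $n$, and $u$ involves at most two branches. So, for some $q\le n^2$, the substitution

$$x=\alpha+\epsilon\,\frac\rho2\,t^q$$

makes $u$ a single-valued holomorphic function of $t$, without zeros, on $0<|t|<2^{1/q}$. Positive $t$ corresponds to the chosen side. The singularity at $t=0$ is at worst a pole, since $a(x)y_i(x)$ is bounded by Landau's inequality. Hence

$$u=t^m\exp g(t),\qquad g(t)=\sum_{k\ge0}g_kt^k,$$

with $m\in\mathbb Z$ and $g$ holomorphic near the closed unit disc. This proves the first claim, with $\operatorname{ord}u=m/q$.

On $|t|=1$ we have $|\operatorname{Re}g|\le B$ by (3). So for $k\ge1$,

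$$|g_k|=\left|\frac1\pi\int_0^{2\pi}\operatorname{Re}g(e^{\mathrm i\theta})\,e^{-\mathrm ik\theta}\,d\theta\right|\le2B .$$

Summing the series, we obtain for $0<t\le1/2$

$$|g(t)-g_0|\le4Bt,\qquad|t\,g'(t)|\le8Bt .$$

The point $\xi$ corresponds to a value $t\le2^{-(K-1)/q}\le1/(32n^2B)$. Thus (5) holds with $w=g(t)-g_0$, and (4) follows from

$$(x-\alpha)\frac{u'(x)}{u(x)}=\frac{m+t\,g'(t)}q .\qquad∎$$

The order of a test function is either $0$ or at least $1/n^2$ in absolute value. So (4) determines its sign from the single fibre over $\xi$. These signs give all the information we need.

**Lemma 4 (interpreting the signs).** *Let $\xi$ be as in Lemma 3, and let $\beta_i\in\mathbb C\cup\{\infty\}$ be the limit of $y_i$ at $\alpha$.*

- **(a)** *$\beta_i=\infty$ if and only if $\operatorname{ord}(y_i-c)<0$. A real branch with this property tends to $+\infty$ if $y_i(\xi)>c$, and to $-\infty$ otherwise.*
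- **(b)** *The finite $\beta_i$ are the roots of $Q(\alpha,Y)$, with multiplicity. For $i\ne j$, two finite limits $\beta_i,\beta_j$ are equal if and only if $\operatorname{ord}(y_i-y_j)>0$.*
- **(c)** *A finite $\beta_i$ is real if and only if $\beta_i=\beta_{i^*}$.*
- **(d)** *If $\beta_i,\beta_j$ are real and distinct, then $\operatorname{Re}(y_i(\xi)-y_j(\xi))$ has the sign of $\beta_i-\beta_j$. Its absolute value is at least $\frac12|y_i(\xi)-y_j(\xi)|$.*
- **(e)** *$p(\alpha)=0$ if and only if $\operatorname{ord}p>0$, and likewise for $D$.*

*Proof.* The limits exist by Lemma 3 applied to $y_i-c$. The statements about orders follow from $u\sim u_0|x-\alpha|^{\operatorname{ord}u}$. In (a), the real function $y_i-c$ has no zero on the interval, so its sign is constant. The first sentence of (b) is Hurwitz's theorem, since $Q(x,Y)$ tends to the nonzero polynomial $Q(\alpha,Y)$. Part (c) holds because $\beta_{i^*}=\overline{\beta_i}$. For (d), equation (5) gives $y_i(\xi)-y_j(\xi)=(\beta_i-\beta_j)\exp(w)$ with $|w|\le1/8$. ∎

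Parts (a)–(d) produce the increasing list of *all* distinct real roots of $Q(\alpha,Y)$. Each root is represented by the set of branches that tend to it. Roots approached only by non-real branches, such as isolated points of the curve, are included.

The two sides of $\alpha$ describe the same increasing list. They are therefore matched simply by rank.

## 5. The algorithm and its cost

1. Compute $R$. Approximate its distinct complex roots to $\kappa$ bits, where $\kappa$ is a large constant multiple of $W\log W$. Identify and sort the real roots.
2. For each real root $\alpha$, choose dyadic *sample points* $\xi^-<\alpha<\xi^+$ with
$$2^{-K-3}\rho_\alpha\le|\xi^\pm-\alpha|\le2^{-K}\rho_\alpha .$$
3. At each sample point $\xi$, approximate the roots $y_i(\xi)$ and the slopes (2). For each test function $u$, compute $(\xi-\alpha)u'(\xi)/u(\xi)$ to within $1/(8n^2)$. Compare its real part with $\pm1/(2n^2)$ to get the sign of $\operatorname{ord}u$.
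4. Apply Lemma 4.

### Correctness

By (4), the number computed in Step 3 is within $3/(8n^2)$ of $\operatorname{ord}u$, so the sign is correct. Lemma 4(e) selects the special values among the real roots of $R$, and the intervals $(\xi^-,\xi^+)$ isolate them.

Every $I_k$ contains a sample point; when $s=0$, this is because $R(0)=0$. The real branches at that point, in increasing order, are the arcs over $I_k$. Lemma 4, applied on both sides of each special value, gives the number of real roots there and the limit of each adjacent arc. This is the CAD information.

### Cost of Steps 1 and 2

By F2, approximating the roots of $R$ costs $\tilde O(N^3+N^2H+N\kappa)=\tilde O(d^2W)$. By Lemma 2, distinct roots are at least $2^{-O(W)}$ apart. This applies in particular to a non-real root and its conjugate. So the approximations identify the real roots, and sorting them costs $\tilde O(N\kappa)$.

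Next, estimate each distance $|\alpha-\gamma|$ to within ten percent, by subtracting truncated approximations at doubling precision. One pair costs

$$\tilde O\Big(1+\log^+|\alpha|+\log^+|\gamma|+\log^+\frac1{|\alpha-\gamma|}\Big).$$

By Lemma 2, all pairs together cost $\tilde O(W)$. We obtain, for each real root $\alpha$, a power of two $r$ with $\rho_\alpha/4\le r\le\rho_\alpha$. For $\xi^\pm$, take a dyadic number within $2^{-K-2}r$ of $\alpha\pm\frac34\,2^{-K}r$. This costs $\tilde O(N\kappa)$ in total.

There are two sample points per real root. Lemma 2 with $k=K+3$ therefore gives

$$\sum_\xi\ell(\xi)=O(W+d^2K)=O(W\log W). \tag{6}$$

### Cost of Steps 3 and 4

**Lemma 5.** *At a sample point $\xi$, Steps 3 and 4 cost $\tilde O(d^2\ell(\xi))$.*

*Proof.* Write $\ell=\ell(\xi)$ and $y_i=y_i(\xi)$. We use fixed-point arithmetic.

*Precision.* We evaluate polynomials of degree $O(d^2)$ at $\xi$, and of degree at most $d$ at the $y_i$. All have norm at most $2^{O(\ell)}$. Both $d^2\log^+|\xi|$ and $d\log^+|y_i|$ are $O(\ell)$. So in Horner's rule, all intermediate values and error amplification factors are at most $2^{O(\ell)}$.

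We divide only by values of test functions and by $Q_Y(\xi,y_i)=a(\xi)\prod_{j\ne i}(y_i-y_j)$. By Lemma 1, these have modulus at least $2^{-O(\ell)}$. Thus each evaluation or division loses $O(\ell)$ bits, and these operations are nested only to bounded depth.

The algorithm finds $\ell$, up to a constant factor, by evaluating $R(\xi)$ at doubling precision until the computed modulus exceeds twice the error bound. This costs $\tilde O(d^2\ell)$.

*Roots.* Let $f=Q(\xi,Y)/a(\xi)$. Let $\eta=2^{-C\ell}$, where $C$ is any constant large enough that $\eta<\frac12|y_i-y_j|$ for all $i\ne j$. Apply F3 with $\Gamma=O(\ell/d)$, and put $\hat f=\prod_i(Y-\hat y_i)$. On the circle $|z-y_i|=\eta$, Lemma 1 gives

$$|f(z)|\ge\eta\prod_{j\ne i}\frac{|y_i-y_j|}2\ge2^{-O(\ell)},$$

$$|f(z)-\hat f(z)|\le2^{-b}\|f\|\max(1,|z|)^n\le2^{-b+O(\ell)}.$$

For a suitable $b=O(\ell)$, Rouché's theorem shows that each of these $n$ disjoint discs contains exactly one root of $\hat f$. Computing the coefficients of $f$ costs $\tilde O(d^2\ell)$, and F3 costs $\tilde O(d\ell)$. So we obtain all the $y_i$ to $C\ell$ bits.

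*Tests.* Compute the coefficients of $Q_X(\xi,Y)$ and $Q_Y(\xi,Y)$, then the $n$ slopes (2), and then the $O(n^2)$ numbers $(\xi-\alpha)u'(\xi)/u(\xi)$. This takes $O(d^2)$ operations on numbers of $O(\ell)$ bits. By (6), Step 1 has supplied enough bits of $\alpha$.

It remains to pair conjugate roots, sort the real roots, and find the signs in Lemma 4(a) and (d). By Lemmas 1 and 4(d), each of these $O(n^2)$ decisions concerns a number that is either zero or at least $2^{-O(\ell)}$ in modulus. For large $C$, the approximations settle them all. ∎

By Lemma 5 and (6), the total cost is

$$\tilde O(d^2W)=\tilde O(d^6+d^5\tau).$$

## 6. The graph

Passing from the CAD information to a graph is standard; we include the argument for completeness. As in [2], we draw the graph in an open rectangle,

$$\Omega=(0,2s+2)\times(0,d+1),$$

identified with $\mathbb R^2$ by an increasing homeomorphism in each coordinate. Unbounded ends of the curve become edges that end on the boundary of $\Omega$.

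- The $j$-th real root of $Q(\alpha_k,Y)$ becomes the vertex $(2k,j)$.
- The $j$-th arc over $I_k$ becomes the two-edge path through $(2k,j^-)$, $(2k+1,j)$ and $(2k+2,j^+)$. Here $j^-$ and $j^+$ are the ranks of its left and right limits, with $0$ for $-\infty$ and $d+1$ for $+\infty$. At an infinite end of $I_k$ we use $j$ itself.
- If $p(\alpha_k)=0$, we add the segment $\{2k\}\times[0,d+1]$, subdivided at its vertices.

The paths in a strip are strictly ordered at its middle and weakly ordered at its sides. So they do not meet inside the strip, and the result is a simple straight-line planar graph. It has $O(d^3)$ vertices and edges.

To construct the isotopy, choose an increasing homeomorphism $\phi:\mathbb R\to(0,2s+2)$ with $\phi(\alpha_k)=2k$. Choose a continuous family of increasing homeomorphisms $\chi_x:[-\infty,\infty]\to[0,d+1]$ such that $\chi_{\alpha_k}$ sends the $j$-th real root of $Q(\alpha_k,Y)$ to $j$. Such a family is obtained by interpolating linearly in $x$ between the special values.

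For non-special $x$, let $\lambda_x$ be the piecewise linear homeomorphism of $[0,d+1]$ with the following nodes. It fixes both ends. For each $j$, it sends the $\chi_x$-image of the $j$-th arc to the height of the $j$-th path over $\phi(x)$. For special $x$, let $\lambda_x$ be the identity.

As $x\to\alpha_k$ from either side, each node and its image have the same limit, so $\lambda_x$ tends uniformly to the identity. Hence

$$\Phi(x,y)=\big(\phi(x),\lambda_x(\chi_x(y))\big)$$

is a continuous bijection $\mathbb R^2\to\Omega$, and thus a homeomorphism by invariance of domain. It carries the curve onto the graph.

After identifying $\Omega$ with $\mathbb R^2$, the first coordinate of $\Phi$ is an increasing bijection in $x$, and the second is an increasing bijection in $y$ for each fixed $x$. The maps $(1-t)\,\mathrm{id}+t\,\Phi$, for $0\le t\le1$, have the same two properties. They form the required isotopy.

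This proves the first sentence of the theorem.

## 7. Coordinates of the points

The real roots in the sample fibres were isolated in Lemma 5. The topology did not require coordinates for the points in the special fibres, but they are now easy to obtain. We use the following univariate result.

**F4** ([8, Theorem 3], in a weaker form). Let $f=\prod_{i=1}^m(Y-\beta_i)$, and suppose that its number of distinct roots is known. Put

$$L=m^2+m\sum_i\log^+|\beta_i|+\sum_{i,j:\ \beta_i\ne\beta_j}\big|\log|\beta_i-\beta_j|\big|.$$

From the coefficients of $f$ to $\tilde O(L)$ bits, one can deterministically compute isolating discs for its distinct roots in $\tilde O(mL)$ bit operations. Each radius is less than $1/(64m)$ times the distance from the root to the nearest other root.

If $f$ is real, such a disc meets the real axis exactly when its root is real.

Let $\alpha$ be special, let $\xi$ be one of its sample points, and write $\ell=\ell(\xi)$. With $J=\{i:\beta_i\ne\infty\}$, write

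$$Q(\alpha,Y)=A\,f(Y),\qquad f=\prod_{i\in J}(Y-\beta_i),\qquad A\ne0 .$$

Lemma 4 has already given the degree of $f$ and its number of distinct roots. We may assume $J\ne\emptyset$.

By (5), each nonzero $|\beta_i-\beta_j|$ with $i,j\in J$ is within a factor $2$ of $|y_i(\xi)-y_j(\xi)|$. Likewise $|\beta_i-c|\le2|y_i(\xi)-c|$ for $i\in J$. Lemma 1 therefore gives $L=\tilde O(\ell)$.

To bound $A$, let $x\to\alpha$ in $Q(x,Y)=a(x)\prod_i(Y-y_i(x))$. For $i\notin J$ we have $(Y-y_i)/(c-y_i)\to1$, so

$$A=\lim_{x\to\alpha}\ a(x)\prod_{i\notin J}(c-y_i(x)).$$

Up to sign, this is a product of at most $n+1$ test functions, and their orders sum to zero. By (5), $|A|$ is within a factor $2^{n+1}$ of the modulus of the product at $\xi$. So $|A|\ge2^{-O(\ell)}$ by Lemma 1.

Horner's rule and division by $A$ now give the coefficients of $f$ to $\tilde O(\ell)$ bits, at cost $\tilde O(d^2\ell)$. This needs $\tilde O(\ell)$ bits of $\alpha$, which one call to F2 with $\kappa=\tilde O(W)$ supplies for all $\alpha$. Then F4 isolates the roots at cost $\tilde O(d\ell)$. By (6), the total is again $\tilde O(d^2W)$. This completes the proof of the theorem. ∎
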